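\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Bergman projection on Reinhardt domains]{The $L^p$ problem for the Bergman projection on Reinhardt domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
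We determine when the Bergman projection of an arbitrary bounded Reinhardt domain in $\C^2$ is bounded on $L^p$. Rotation invariant weights are allowed, and no regularity is assumed. This solves Dostani\'c's problem in two variables. The answer consists of the test on monomials and a self-improving geometric condition, which is equivalent to the boundedness of a maximal operator on $L^{p/|p-2|}$. The second condition cannot be dropped, and it makes the one-variable dichotomy fail on the bidisc. For every bounded pseudoconvex Reinhardt domain in $\C^2$ we read off the exact range of $p$ from the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^2$ be a bounded Reinhardt domain, that is, a bounded domain invariant under the rotations of each variable. Let $\om$ be a nonnegative integrable function on $\Omega$ with the same invariance. Denote by $S$ the set of $\al\in\Z^2$ such that $z^\al$ is analytic in $\Omega$ and belongs to $L^2_\om$. These monomials are orthogonal, and the Bergman projection from $L^2_\om$ onto the closure of its subspace of analytic functions is
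$$
P_\om(f)(z)=\sum_{\al\in S}\frac{\langle f,z^\al\rangle_{L^2_\om}}{\|z^\al\|^2_{L^2_\om}}\,z^\al .
$$
The subject of this paper is the inequality
\begin{equation}\label{main}
\|P_\om(f)\|_{L^p_\om}\le C\|f\|_{L^p_\om},\qquad 1<p<\infty.
\end{equation}

For radial weights on the disc, the problem of characterizing \eqref{main} was posed by Dostani\'c \cite{D}, who found a necessary condition by testing on monomials. Pel\'aez and R\"atty\"a \cite{PR1} treated regular weights, even in a two weight setting, and showed that the characterizing conditions are self-improving. In \cite{PR2} they proved \eqref{main} for all weights with doubling tail integrals. Li and Wang \cite{LW} recently established the converse. In particular, on the disc \eqref{main} holds either for all $p$ or for $p=2$ only.

In two variables the question is already difficult for $\om\equiv1$. Outside of the smooth theory, it has been answered for particular families of domains. The range is $\frac43<p<4$ for the Hartogs triangle \cite{CZ}. For its generalizations, and for monomial polyhedra, it depends on the arithmetic of the defining exponents \cite{BCEM,EM}. Zeytuncu \cite{Z1} found a pseudoconvex complete Reinhardt domain where only $p=2$ is allowed, and Huo \cite{Huo} found families where every $p$ is. See also \cite{CEM} and the survey \cite{Z2}. We are not aware of an earlier characterization for general Reinhardt domains, or for general rotation invariant weights on the ball or the bidisc.

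Our main result is such a characterization. It shows that in two variables there is exactly one obstruction besides that of Dostani\'c. The new obstruction is measured by an index $\kappa(\om)$, and on the bidisc it can cut the range of $p$ down to any open interval with conjugate endpoints. It is absent for the Lebesgue measure of a pseudoconvex domain. This leads to a complete classification of the $L^p$ ranges of bounded pseudoconvex Reinhardt domains in $\C^2$.

We write $p'=p/(p-1)$ and $\one=(1,1)$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\Omega$, $\om$ and the Lebesgue exponents, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Background on weights}

A \emph{weight} is a function $\om$ as above which does not vanish almost everywhere. If $0\notin\Omega$, we also require that $\om$ be bounded. Thus $\om\equiv1$ is a weight on every $\Omega$, and on the ball or the bidisc only integrability is required.

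We use the coordinates $z_j=e^{y_j+ix_j}$. Then $\om\,dV=dx\,d\mu(y)$, where $dx$ is the normalized measure on $\T^2$ and $\mu$ is a finite absolutely continuous measure on $\R^2$. Let $Y$ be the support of $\mu$, and put
$$
h(\al)=\sup_{y\in Y}\al\cdot y,\qquad d_y(\al)=h(\al)-\al\cdot y,\quad y\in Y.
$$
The function $d_y$ is nonnegative, convex and positively homogeneous. Let $\Gamma$ be the closed convex cone generated by those $\al\in S$ for which $h(\al)<\infty$. It contains $[0,\infty)^2$, with equality if $0\in\Omega$. For $N>0$, let $\Gamma_N$ consist of the points at distance at least $N$ from $\R^2\setminus\Gamma$. If $\Gamma=\R^2$, this means that $\Gamma_N=\R^2$.

The role of the outer annuli of the disc is played by the \emph{caps}
$$
C_\al=\{y\in Y:d_y(\al)<1\}.
$$
Thus $C_\al$ is the set where $|z^\al|$ exceeds $1/e$ times its essential supremum. We call it an \emph{$N$-cap} if $\al\in\Gamma_N$. The associated maximal operator is
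$$
M_N(f)(y)=\sup\left\{\frac1{\mu(C)}\int_C|f|\,d\mu:\ C\text{ is an $N$-cap},\ y\in C\right\}.
$$
For an $N$-cap $C$ and $t\ge1$, the \emph{halo} $\HH_t(C)$ is the union of all $N$-caps $C'\supset C$ with $\mu(C')\le t\mu(C)$. We define $\kappa(\om)\in[1,\infty]$ as the infimum of those $\rho\ge1$ for which there are $N$ and $K$ such that
\begin{equation}\label{halo}
\mu(\HH_t(C))\le Kt^\rho\mu(C)\quad\text{for all $N$-caps $C$ and all }t\ge1.
\end{equation}
In the disc the caps are nested, so the analogous index always equals one. Finally, Dostani\'c's quantity is
$$
D_p(\om)=\sup_{\al\in S}\frac{\|z^\al\|_{L^p_\om}\|z^\al\|_{L^{p'}_\om}}{\|z^\al\|^2_{L^2_\om}}.
$$

\section{Main results}

The main result of the paper reads as follows.

\begin{theorem}\label{th:main}
Let $\om$ be a weight on a bounded Reinhardt domain in $\C^2$. Let $1<p<\infty$, $p\ne2$, and $r=p/|p-2|$. Then the following conditions are equivalent:
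\begin{itemize}
\item[\rm(a)] $P_\om:L^p_\om\to L^p_\om$ is bounded;
\item[\rm(b)] $D_p(\om)<\infty$, and $M_N$ is bounded on $L^r(\mu)$ for some $N$;
\item[\rm(c)] $D_p(\om)<\infty$ and $\displaystyle\kappa(\om)\left|1-\frac2p\right|<1$.
\end{itemize}
\end{theorem}

The proof uses no formula for the Bergman kernel. We view $P_\om$ as a Fourier multiplier on $\T^2$ whose values are operators of rank one on $L^p(\mu)$. The implication (a)$\Rightarrow$(b) combines a theorem of Rubio de Francia with a covering argument for half-planes. For the converse we cut the frequency plane into cells adapted to $h$. The directions of these cells are not lacunary. Nevertheless, the cells which matter at any one point $y$ obey a Littlewood--Paley inequality, uniformly in $y$. The equivalence of (b) and (c) shows that the maximal inequality can be tested on single caps, and that it is self-improving.

The model for the link between a multiplier on $L^p$ and a maximal operator on $L^{(p/2)'}$ is the work of C\'ordoba and Fefferman \cite{CF} on polygons. Their converse assumes a Tauberian condition on the maximal operator, whereas here no such hypothesis is needed. Testing on single boxes appears in a different two-parameter problem in \cite{AMPVZ}, and a general self-improvement principle for maximal operators in \cite{LO}.

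Assume now that $\Omega$ is pseudoconvex, so that its logarithmic image $\mathcal K\subset\R^2$ is convex. If $\mathcal K$ is unbounded, then $\partial\mathcal K$ is a convex curve with two ends. We say that an end has \emph{order} $m+n$ if
\begin{itemize}
\item it has an asymptote with direction $-(m,n)$, where $m,n\ge0$ are coprime integers, and
\item the distance $\phi(s)$ from the asymptote to the point of the end with $y_1+y_2=-s$ satisfies $\phi(s+L)\le\frac12\phi(s)$ for some $L>0$ and all large $s$.
\end{itemize}
Otherwise its order is $\infty$. Let $\nu(\Omega)$ be the larger of the two orders, and put $\nu(\Omega)=1$ if $\mathcal K$ is bounded.

\begin{theorem}\label{th:domains}
Let $\Omega$ be a bounded pseudoconvex Reinhardt domain in $\C^2$, and let $1<p<\infty$, $p\ne2$. Then the unweighted Bergman projection is bounded on $L^p(\Omega)$ if and only if
$$
\nu(\Omega)\left|1-\frac2p\right|<1.
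$$
\end{theorem}

Hence the only possible ranges are $\{2\}$, $(1,\infty)$ and $\left(\frac{2\nu}{\nu+1},\frac{2\nu}{\nu-1}\right)$ with $\nu=2,3,\dots$. The domains in \cite{CZ,EM}, and the two-dimensional monomial polyhedra in \cite{BCEM}, correspond to the case where $\mathcal K$ is a sector.

The next result shows that the second condition in Theorem~\ref{th:main}(c) is independent of the first, and that the dichotomy of \cite{LW} does not extend to the bidisc.

\begin{theorem}\label{th:bidisc}
For each $1<\rho\le\infty$ there exists a weight $\om$ on the bidisc such that $D_p(\om)<\infty$ for all $1<p<\infty$, but $P_\om$ is bounded on $L^p_\om$, $p\ne2$, if and only if $\rho\left|1-\frac2p\right|<1$.
\end{theorem}

The ball behaves differently.

\begin{corollary}\label{co:ball}
Let $\om$ be a weight on the unit ball of $\C^2$ whose closed support contains the unit sphere, and let $1<p<\infty$. Then $P_\om$ is bounded on $L^p_\om$ if and only if $D_p(\om)<\infty$.
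\end{corollary}

Both the covering arguments and the Littlewood--Paley inequality use that the boundary of a planar convex set is linearly ordered. We make no claim in three or more variables.

\section{Moments, caps and cells}

Since $P_\om$ is self-adjoint, we assume from now on that $p>2$, so that $r=(p/2)'$. Let $R_\al$ denote both the kernel
$$
R_\al(y,y')=\frac{e^{\al\cdot(y+y')}}{\int e^{2\al\cdot v}\,d\mu(v)}
$$
and the operator it induces on $L^p(\mu)$. Then
\begin{equation}\label{symbol}
P_\om\left(e^{i\al\cdot x}f(y)\right)=e^{i\al\cdot x}R_\al f(y),\quad \al\in S,
\end{equation}
and the other frequencies are annihilated. Moreover, $D_p(\om)=\sup_{\al\in S}\|R_\al\|$. If $h(\al)<\infty$, then
$$
R_\al(y,y')=\frac{e^{-d_y(\al)-d_{y'}(\al)}}{V(2\al)},\qquad V(\al)=\int e^{-d_y(\al)}\,d\mu(y).
$$
We write $E_\al f=1_{C_\al}\,\mu(C_\al)^{-1}\int_{C_\al}f\,d\mu$. The \emph{defect} of a convex or concave function on an interval is the largest vertical distance between the function and its chord.

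\subsection{Preliminary results}

A family of linear operators is \emph{$R$-bounded} on $L^s$ if
$$
\Big\|\Big(\sum|T_jf_j|^2\Big)^{1/2}\Big\|_s\le K\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_s
$$
for all finite sequences $T_j$ in the family, repetitions allowed. The following result is due to Rubio de Francia, see \cite[Section~VI.5]{GR}.

\begin{lettertheorem}\label{RdF}
Let a family of linear operators be $R$-bounded on $L^p(\mu)$, $p>2$, and let $r=(p/2)'$. For each positive $w\in L^r(\mu)$ there exists $W\ge w$ with $\|W\|_r\le2\|w\|_r$ such that the family is uniformly bounded on $L^2(W\,d\mu)$, with a bound independent of $w$.
\end{lettertheorem}

For a function $\varphi$ on $\R^2$, let $T_\varphi$ be the Fourier multiplier on $\T^2$ with symbol $\varphi|_{\Z^2}$. By the theorem of M.~Riesz, the indicators of rational half-planes are uniformly bounded multipliers on $L^p(\T^2)$. The next lemma is an instance of Rota's dilation method \cite[Chapter~IV]{St}.

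\begin{letterlemma}\label{Rota}
Let $1<s<\infty$, and let $\lambda_l$, $l\ge l_0$, be real linear forms on $\R^2$ such that $\Sigma_j=\sum_{l\ge j}\lambda_l^2$ converges. Then the multipliers $e^{-\Sigma_j}$ are $R$-bounded on $L^s(\T^2)$, and the finite sums $\sum_j\pm(e^{-\Sigma_{j+1}}-e^{-\Sigma_j})$ are bounded multipliers there. The bounds depend on $s$ only.
\end{letterlemma}

\begin{proof}
Let $x$ be uniform on $\T^2$, and let $Z_l$ be Gaussian vectors with characteristic functions $e^{-\lambda_l^2/2}$, all independent. Put $X_j=x+\sum_{l\ge j}Z_l\in\T^2$. The $\sigma$-algebras $\mathcal F_j=\sigma(X_j,Z_l:l<j)$ increase. By checking on characters,
$$
T_{e^{-\Sigma_j}}f(x)=\mathbb E\big[\,\mathbb E[f(x)\mid\mathcal F_j]\mid x\big].
$$
Now apply Stein's theorem that the conditional expectations of a filtration are $R$-bounded on $L^s$, and Burkholder's theorem that martingale transforms by signs are bounded on $L^s$.
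\end{proof}

The exponents on a single line give a one-variable problem. We handle it by a block decomposition, in the tradition of \cite{Lu,PR1}.

\begin{lemma}\label{le:row}
Let $D_p(\om)<\infty$, and let $\al_n$ be consecutive terms of an arithmetic progression in $S$. Then the kernel $\sup_nR_{\al_n}(y,y')$ induces a bounded operator on $L^p(\mu)$, with a bound independent of the progression. Moreover, $P_\om$ is bounded on the functions in $L^p_\om$ whose frequencies lie on a given rational line.
\end{lemma}

\begin{proof}
We may assume that the progression is finite. Let $a_n$ and $b_n$ be the function $e^{\al_n\cdot y}$ normalized in $L^p(\mu)$ and $L^{p'}(\mu)$, respectively. The sequence $\log a_n(y)$ is concave, and its defects do not depend on $y$. Divide the indices greedily into consecutive intervals $I_j$ so that the defect is at most one on $I_j$ and exceeds one on $I_j\cup I_{j+1}$. Put $A_j=\max_{n\in I_j}a_n$. Comparison with the endpoints of $I_j$ gives $\|A_j\|_p\le2e$.

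Let $Y_i$ be the set of $y$ for which $a_n(y)$ first attains its maximum in $I_i$. The defect of a monotone sequence is at most its total change. Hence $A_j\lesssim e^{-|i-j|/2}A_i$ on $Y_i$, and
\begin{equation}\label{bessel}
\Big\|\sum_jc_jA_j\Big\|_p^p\lesssim\sum_i\Big(\sum_j|c_j|e^{-|i-j|/2}\Big)^p\lesssim\sum_j|c_j|^p.
\end{equation}
In the same way the $b_n$ yield intervals $J_l$ and functions $B_l$ which satisfy \eqref{bessel} with $p'$ in place of $p$.

If $I_j$ meets $J_l$, then $\int A_jB_l\,d\mu\ge1/D_p(\om)$. So if $I_j$ meets $L$ of the intervals $J_l$, H\"older's inequality gives $L/D_p(\om)\lesssim L^{1/p'}$, that is, $L\lesssim1$. Likewise each $J_l$ meets boundedly many $I_j$. The first assertion now follows from \eqref{bessel}, the dual of its analogue for $B_l$, and
$$
\sup_nR_{\al_n}(y,y')\le D_p(\om)\sum_{I_j\cap J_l\ne\emptyset}A_j(y)B_l(y').
$$
By H\"older's inequality, the points of $S$ on a rational line are consecutive. For fixed $y,y'$ the sequence $R_{\al_n}(y,y')$ is log-concave, and so its variation is at most twice its supremum. By the theorem of M.~Riesz, its multiplier norm is dominated by this supremum. Minkowski's inequality finishes the proof.
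\end{proof}

\subsection{Consequences of Dostani\'c's condition}

In the rest of this section we assume that $D_p(\om)<\infty$.

\begin{lemma}\label{le:cone}
The cone $\Gamma$ is generated by finitely many integer vectors, $h$ is finite on $\Gamma$, $\Gamma\cap\Z^2\subset S$, and $S$ lies within a bounded distance of $\Gamma$. Moreover, there exists $t_0\ge1$ such that
\begin{equation}\label{ray}
V(t\beta)\lesssim V(2t\beta),\qquad \beta\in\Gamma\cap\Z^2,\quad t\ge t_0.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $n_0\ge4/(p-2)$. Let $\beta\in\Z^2$ and $n_0\beta\in S$, and consider the convex function $\Lambda(t)=\log\int e^{t\beta\cdot y}\,d\mu$. If $n\ge n_0$ and $n\beta\in S$, then $\Lambda(pn)<\infty$, and hence $(n+1)\beta\in S$. Therefore, for all $n\ge n_0$,
$$
\log D_p(\om)\ge\frac{\Lambda(pn)}p+\frac{\Lambda(p'n)}{p'}-\Lambda(2n)
\gtrsim n\int_{2n}^{(p+2)n/2}\Lambda''(t)\,dt.
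$$
It follows that $\int_t^{2t}\Lambda''\lesssim1/t$ for $t\ge t_0=2n_0$. Since $\Lambda'(t)\to h(\beta)$ as $t\to\infty$, we obtain $h(\beta)<\infty$ and $0\le h(\beta)-\Lambda'(t)\lesssim1/t$. As $\log V(t\beta)=\Lambda(t)-th(\beta)$, this gives \eqref{ray} for $\beta$. In particular,
\begin{equation}\label{imp}
\beta\in\Z^2,\ n_0\beta\in S\quad\Longrightarrow\quad\beta\in\Gamma,\ h(\beta)<\infty.
\end{equation}
The set $S$ is invariant under the addition of nonnegative integer vectors. So each of its points is within distance $2n_0$ of $S\cap n_0\Z^2\subset\Gamma$.

If $0\in\Omega$, there is nothing more to prove. Otherwise $\om$ is bounded. If $\al\in\Z^2$ is at distance less than $\frac12$ from $\Gamma$, then $\al+\frac12\one\in\inte\Gamma$. Hence $z^\al$ is analytic in $\Omega$, and $|z^\al|^2\le C_\al'|z_1z_2|^{-1}$ on the support of $\om$. Thus $\al\in S$. If $\Gamma$ had an irrational boundary ray, there would be $\beta\in\Z^2\setminus\Gamma$ at distance less than $1/(2n_0)$ from $\Gamma$, contrary to \eqref{imp}. So $\Gamma$ has finitely many integer generators, and \eqref{imp} applies to every point of $\Gamma\cap\Z^2$.
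\end{proof}

Fix finitely many \emph{sectors} $\{\al_1v_1+\al_2v_2:\al_1,\al_2\ge0\}$, with $v_1,v_2\in\Gamma\cap\Z^2$ linearly independent, which cover $\Gamma$ and whose interiors cover $\inte\Gamma\setminus\{0\}$. One sector is enough unless $\Gamma$ is a half-plane or the plane. When working in a sector, we use $(\al_1,\al_2)$ as the coordinates of $\al$, and $v_j\cdot y-h(v_j)\le0$ as the coordinates $y_j$ of $y$. This does not affect $d_y$, $V$ or $R_\al$. The points with positive integer coordinates belong to $S$.

Put $\al_*=\min\{\al_1,\al_2\}$. Then $\al\in\Gamma_{c\al_*}$ for a constant $c>0$. Conversely, given $N$, each point of $\Gamma_{N'}$ satisfies $\al_*\ge N$ in some sector, provided that $N'$ is large. The only exception is a bounded set of exponents when $\Gamma=\R^2$. In that case $Y$ is compact, so $\mu(C_\al)\asymp V(\al)\asymp1$ on this set, and it is harmless in all that follows.

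\begin{lemma}\label{le:doubling}
\begin{itemize}
\item[\rm(i)] If $\al$ lies in a sector and $\al_*\ge1$, then there is $\beta$ with integer coordinates such that $\beta_*=\lceil\al_*\rceil$ and
$$
d_y(\al)-C\le d_y(\beta)\le4d_y(\al)+C,\quad y\in Y.
$$
\item[\rm(ii)] There exists $N_0$ such that $V(\al)\asymp V(2\al)\asymp\mu(C_\al)$ for $\al\in\Gamma_{N_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Say $\al_1\le\al_2$. Let $\al'=\lceil\al_1\rceil\al/\al_1$, and choose $0\le\tau<1$ so that $\beta=\al'+(0,\tau)$ has integer coordinates. Since $h(\al')\ge-C\al_2'$ and $\al_2'|y_2|\le d_y(\al')-h(\al')$, we have $|y_2|\le d_y(\al')+C$. By evaluating at points where $d_y(\al')$ is small, we get $-C\le h(\beta)-h(\al')\le0$. It remains to note that
$$
d_y(\beta)=d_y(\al')+\tau|y_2|+h(\beta)-h(\al'),\qquad d_y(\al)\le d_y(\al')\le2d_y(\al).
$$
(ii). Apply (i) to $\al/(4t_0)$. By \eqref{ray}, $V(\al)\lesssim V(t_0\beta)\lesssim V(8t_0\beta)\lesssim V(2\al)$. Iteration gives
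$$
V(\al)\lesssim t^CV(t\al)\le t^C\left(\mu(C_\al)+e^{1-t}V(\al)\right),\quad t\ge1.
$$
A large $t$ yields $V(\al)\lesssim\mu(C_\al)$. The opposite inequalities are trivial.
\end{proof}

\subsection{A Littlewood--Paley inequality}

We work in a sector and write $\al=a(1,u)$ and $H(u)=h(1,u)$. For an integer $k\ge0$ and $u>0$, let $\delta_k(u)$ be the largest $\delta\le u$ such that the defect of $H$ on $[u-\delta,u+\delta]$ is at most $2^{-k}$. The function $\delta_k$ is positive and $1$-Lipschitz. So for each $k$ we may choose centers $u$ such that the intervals of radii $\delta_k(u)/8$ cover $(0,\infty)$, while those of radii $\delta_k(u)/2$ have bounded overlap.

With each $k$ and each center $u_\theta$ we associate $\delta_\theta=\delta_k(u_\theta)$, the point $\al_\theta=2^k(1,u_\theta)$, the linear coordinates
$$
\xi_1=2^{-k}\al_1,\qquad\xi_2=2^{-k}(\al_2-u_\theta\al_1)/\delta_\theta,
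$$
and the \emph{cell} $\theta=\{\frac14\le\xi_1\le4,\ |\xi_2|\le\xi_1/4\}$. There is a partition of unity $\{\psi_\theta\}$ on $\{\al_1\ge1,\al_2>0\}$ such that, in the coordinates $\xi$, the $\psi_\theta$ are supported in a fixed compact subset of $\inte\theta$ and have uniformly bounded derivatives of each order.

The function $u\mapsto d_y(1,u)$ has the same defects as $H$. Hence, on $[u_\theta-\delta_\theta,u_\theta+\delta_\theta]$, its chord $\ell_y$ satisfies
\begin{equation}\label{chord}
0\le d_y(1,u)\le\ell_y(u)\le2\ell_y(u_\theta)\le2^{1-k}\left(d_y(\al_\theta)+1\right).
\end{equation}

\begin{lemma}\label{le:LP}
Let $1<s<\infty$. Let $\varphi_\theta$ be supported in $\theta$, with $C^4$-norm at most one in the coordinates $\xi$. Then, uniformly in $y\in Y$,
$$
\Big\|\Big(\sum_\theta e^{-d_y(\al_\theta)/8}|T_{\varphi_\theta}f|^2\Big)^{1/2}\Big\|_{L^s(\T^2)}\lesssim\|f\|_{L^s(\T^2)}.
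$$
\end{lemma}

\begin{proof}
Fix $y$ and $n\in\N$, and consider a finite family of cells with $d_y(\al_\theta)\le n$. It suffices to bound its unweighted square function by a constant times $n^C\|f\|_s$.

Write $d(u)=d_y(1,u)$, $u\ge0$. For $l\in\Z$, let $s_l^+$ be the smallest minimizer of $d(u)-2^{-l}u$, or $\infty$ if there is none. Let $s_l^-$ be the largest minimizer of $d(u)+2^{-l}u$. Define $j=j(\theta)$ by $2^{j-1}<2^k\delta_\theta\le2^j$. We claim that
$$
s_j^+\le u_\theta+\delta_\theta\quad\text{or}\quad s_j^-\ge u_\theta-\delta_\theta.
$$
The second alternative is trivial if $\delta_\theta=u_\theta$. Otherwise the defect of $d$ on $[u_\theta-\delta_\theta,u_\theta+\delta_\theta]$ equals $2^{-k}$. Then $d'$ increases there by at least $2^{1-k}/\delta_\theta\ge2^{1-j}$, and the claim follows.

We split the family accordingly. The two parts are treated alike, so assume the first alternative, and put $s_l=s_l^+$ and $e_\theta=u_\theta+\delta_\theta$. The sequence $s_l$ is nonincreasing, $d\ge0$, and $d'\ge2^{-l}$ to the right of $s_l$. Thus $\sum_l2^{-l}1_{(s_l,\infty)}\le2\max\{d',0\}$. Integration and \eqref{chord} give
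\begin{equation}\label{key}
\sum_{l\ge j}2^{-l}|e_\theta-s_l|\le2d(e_\theta)\lesssim n2^{-k}.
\end{equation}
Define
$$
\lambda_l(\al)=\frac{\al_2-s_l\al_1}{n2^l},\qquad
\Sigma_j=\sum_{l\ge j}\lambda_l^2,\qquad
\Pi_k=\sum_{l\ge k}4^{-l}\al_1^2 .
$$
The point of the construction is that $\Sigma_j$ does not depend on $k$. Since $n\lambda_l=2^{k-l}(\delta_\theta\xi_2+(u_\theta-s_l)\xi_1)$, it follows from \eqref{key} that
\begin{equation}\label{forms}
n^{-2}|\xi|^2\lesssim\Sigma_j+\Pi_k\lesssim|\xi|^2,\quad\xi\in\R^2.
\end{equation}

We first note that the operators $T_{\varphi_\theta}$ in our family are $R$-bounded, with bound $O(n^2)$. Indeed, in the coordinates dual to $\xi$, the inverse Fourier transform of $\varphi_\theta$ is $O((1+|x|)^{-4})$. Hence it is dominated by the positive kernel with symbol $\sum_{m\ge0}4^{-m}\exp(-4^m|\xi|^2)$. By \eqref{forms} this kernel is in turn dominated by the one with symbol
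$$
n^2\sum_{m\ge0}4^{-m}\exp(-Cn^24^m\Sigma_j)\exp(-Cn^24^m\Pi_k).
$$
Lemma~\ref{Rota} applies to both factors of each term.

Next we count cells. By \eqref{key} and the bounded overlap, there are $O(n)$ cells for each pair $(j,k)$. Fix $k$, and let $e$ be the point $e_\theta$ of a cell with this $k$ and the least $j$. By \eqref{key} for that cell, $|e-s_j|\le2^{j-k-4}$ for all but $O(n)$ of the values of $j$ that occur. Also, $|u_\theta-e|\ge\delta_\theta/2$ for all but $O(1)$ cells. Therefore, apart from $O(n^2)$ exceptional cells for each $k$, we have $|u-s_j|\ge\delta_\theta/8$ on $\theta$, and hence $|\lambda_j|\gtrsim1/n$ on $\theta$.

Put $\Delta_j=e^{-\Sigma_{j+1}}-e^{-\Sigma_j}$ and $\Delta_k'=e^{-\Pi_{k+1}}-e^{-\Pi_k}$. By \eqref{forms} these functions have bounded $\xi$-derivatives on $\theta$. Moreover, $\Delta_k'\gtrsim1$ on $\theta$, and $\Delta_j\gtrsim n^{-2}$ on $\theta$ unless $\theta$ is exceptional. So $\varphi_\theta=\varphi_\theta^\circ\Delta_k'$ for exceptional cells and $\varphi_\theta=\varphi_\theta^\circ\Delta_j\Delta_k'$ for the others, where $\varphi_\theta^\circ$ is supported in $\theta$ and has $C^4$-norm $O(n^C)$. By the $R$-boundedness just proved,
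$$
\Big\|\Big(\sum_\theta|T_{\varphi_\theta}f|^2\Big)^{1/2}\Big\|_s
\lesssim n^C\Big\|\Big(\sum_k|T_{\Delta_k'}f|^2+\sum_{j,k}|T_{\Delta_j}T_{\Delta_k'}f|^2\Big)^{1/2}\Big\|_s .
$$
The last norm is $\lesssim\|f\|_s$ by Lemma~\ref{Rota} and Khinchine's inequality for two independent sequences of signs.
\end{proof}

\section{Projections}

In this section we prove Theorem~\ref{th:main}. To estimate $M_N$ for large $N$, it is enough, by symmetry, to consider in one sector the caps $C_\al$ with $\al=a(1,u)$, $u\ge1$ and $a\ge N$. Such a cap has the form $\{y\in Y:y_1>\ell(y_2)\}$, where $\ell$ is affine with slope $-u$. Its \emph{depth} $\sup_Y(y_1-\ell(y_2))$ equals $1/a$.

Given finitely many of these caps, let $\psi$ be the minimum of their affine functions. Discard those which do not contribute a side to the graph of $\psi$, and number the rest $\ell_1,\dots,\ell_m$ from left to right. The corresponding caps $B_1,\dots,B_m$ have the same union $B$ as the original ones, and we call them a \emph{chain}. For each $s$, the sequence $\ell_i(s)$ first decreases and then increases. Hence $\{i:y\in B_i\}$ is an interval for every $y$. Consequently, if
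$$
O_{ij}=\bigcup_{l=i}^jB_l\setminus\bigcap_{l=i}^jB_l
$$
and $i_1<i_2<\cdots$, then no point lies in more than two of the sets $O_{i_ni_{n+1}}$.

\subsection{Necessity}

\noindent\emph{Proof of {\rm(a)$\Rightarrow$(b)}.}
By \eqref{symbol}, $D_p(\om)<\infty$. By the Marcinkiewicz--Zygmund theorem, $P_\om$ is bounded on $\ell^2$-valued functions. Applied to the functions $e^{i\beta_j\cdot x}f_j(y)$, this shows that $\{R_\beta:\beta\in S\}$ is $R$-bounded on $L^p(\mu)$.

Fix a large $N$. Call a nonempty set $\{y\in Y:y_1>\ell(y_2)\}$ \emph{admissible} if the slope of $\ell$ is at most $-1$ and the depth is at most $3/N$. Such a set is a cap $C_\al$ with $\al_*\ge N/3$. By Lemma~\ref{le:doubling}, the kernel of $E_\al$ is dominated by $R_\beta$ for some $\beta\in S$. So these $E_\al$ are $R$-bounded. Given a positive $w\in L^r(\mu)$, Theorem~\ref{RdF} provides $W\ge w$ with $\|W\|_r\le2\|w\|_r$ and
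\begin{equation}\label{A2}
\left(\frac{\mu(X)}{\mu(C)}\right)^2\int_CW\,d\mu\lesssim\int_XW\,d\mu,\qquad X\subset C,\quad C\text{ admissible}.
\end{equation}
Let $B_1,\dots,B_m$ be a chain of caps of depth at most $1/N$, on each of which the mean of $W$ exceeds $\lambda$. Put $A=\{W>\e\lambda\}$. We shall prove that $\mu(B)\lesssim\mu(A)$ for a fixed small $\e$. Integration in $\lambda$ then gives (b).

If $C$ is admissible and the mean of $W$ on $C$ is $\gtrsim\lambda$, then \eqref{A2} with $X=C\setminus A$ yields
\begin{equation}\label{small}
\mu(C\setminus A)\lesssim\e\mu(C).
\end{equation}
Choose $s_i$ interior to the interval where $\psi=\ell_i$. For $i<j$, let $\ell_{ij}$ be the chord and $e_{ij}$ the defect of $\psi$ on $[s_i,s_j]$, and put
$$
Z_{ij}=\{y\in Y:s_i<y_2<s_j,\ \ell_{ij}(y_2)<y_1\le\psi(y_2)\}.
$$
Consider the conditions
$$
{\rm(I)}\ \ e_{ij}\le2/N,\qquad
{\rm(II)}\ \ \mu(O_{ij})\le\mu(B_i)/2,\qquad
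{\rm(III)}\ \ \mu(Z_{ij})\le\mu(B_i).
$$
Assume (I) and (II). For $0\le e\le e_{ij}$, the set $C^e=\{y\in Y:y_1>\ell_{ij}(y_2)+e\}$ satisfies
$$
\bigcap_{l=i}^jB_l\subset C^e\subset Z_{ij}\cup\bigcup_{l=i}^jB_l.
$$
The first inclusion holds because $\ell_{ij}+e_{ij}$ is a convex combination of $\ell_i,\dots,\ell_j$. Since $y_1\le\psi(y_2)+1/N$ on $Y$, the set $C^e$ is admissible by (I). By (II) and \eqref{A2}, $\int_{C^e}W\,d\mu\gtrsim\lambda\mu(B_i)$. Hence \eqref{small} shows that
\begin{equation}\label{merge}
\mu(C^e\cap Z_{ij})\le\mu(B_i)\quad\Longrightarrow\quad\mu(C^e\setminus A)\lesssim\e\mu(B_i).
\end{equation}

Let $i_1=1$, and let $i_{n+1}$ be the first $j>i_n$ for which one of (I)--(III) fails with $i=i_n$. These indices divide the chain into groups $B_i,\dots,B_j$, where $i=i_n$. A group with more than one member satisfies (I)--(III) and is covered by $B_i\cup B_j\cup C^0$. Therefore \eqref{small} and \eqref{merge} give
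\begin{equation}\label{cover}
\mu(B\setminus A)\lesssim\e\sum_n\mu(B_{i_n}).
\end{equation}
The last term of the sum is at most $\mu(B)$. We sort the others according to the first condition which fails for $(i,j)=(i_n,i_{n+1})$.

Consider the indices for which (I) fails. If $y\in B_l$, then $0\le\ell_l-\psi\le1/N$ between $s_l$ and $y_2$, by convexity. So no interval with defect larger than $2/N$ lies between these two points. Thus $y$ belongs to at most two of the caps $B_{i_n}$ in question, and they contribute at most $2\mu(B)$.

The indices for which (II) fails contribute at most $2\sum_n\mu(O_{i_ni_{n+1}})\le4\mu(B)$.

If only (III) fails, choose $e$ with $\mu(C^e\cap Z_{ij})=\mu(B_i)$. For small $\e$, \eqref{merge} gives $\mu(Z_{ij}\cap A)\ge\mu(B_i)/2$. The sets $Z_{i_ni_{n+1}}$ are disjoint, so these indices contribute at most $2\mu(A)$.

Now \eqref{cover} reads $\mu(B)\le\mu(A)+C\e(\mu(B)+\mu(A))$, which proves the claim.\hfill$\Box$

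\subsection{Sufficiency}

\noindent\emph{Proof of {\rm(b)$\Rightarrow$(a)}.}
We may assume $N\ge N_0$. For $\al\in\Gamma_N$ and $w\ge0$, Jensen's inequality gives $\int|E_\al f|^2w\,d\mu\le\int|f|^2M_N(w)\,d\mu$. By duality, these $E_\al$ are $R$-bounded on $L^p(\mu)$.

We work in a sector, and show first that $\{R_\al:\al_*\ge N_1\}$ is $R$-bounded for some $N_1$. Choose $\e>0$ so that $\al/n\in\Gamma_N$ whenever $n\le\e\al_*$. By splitting according to the size of $\max\{d_y(\al),d_{y'}(\al)\}$ and using Lemma~\ref{le:doubling}(ii), we obtain the inequality of kernels
$$
R_\al\lesssim\sum_{1\le n\le\e\al_*}n^Ce^{-n}E_{\al/n}+e^{-\e\al_*/2}R_{\al/2}.
$$
The sums form an $R$-bounded family. By Lemma~\ref{le:doubling}, with (i) applied to $\al/8$, we have $R_{\al/2}\lesssim R_\beta$ for an integer point $\beta$ with $\beta_*=\lceil\al_*/8\rceil$. So all the last terms are dominated by the single kernel
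$$
\sum_{b\ge1}e^{-4\e b}\sup_{\beta_*=b}R_\beta(y,y'),
$$
where $\beta$ runs over integer points. Each supremum involves two arithmetic progressions. Hence this kernel is bounded on $L^p(\mu)$ by Lemma~\ref{le:row}, and the $R$-boundedness follows.

Let $\Theta$ be the family of cells with $(\al_\theta)_*\ge16N_1$, and let $\theta\in\Theta$. With $\ell_y$ as in \eqref{chord}, put $L_y(\al)=a\ell_y(u)$ for $\al=a(1,u)$. Then $L_y(\al)+\al\cdot y$ does not depend on $y$, and hence
$$
R_\al(y,y')=\frac{e^{-L_y(\al)-L_{y'}(\al)}}{\int e^{-2L_v(\al)}\,d\mu(v)}.
$$
The form $L_y$ is linear in $\xi$, with coefficients $O(1+d_y(\al_\theta))$. Since $\ell_y\ge0$ on the whole interval in \eqref{chord}, we also have
$$
\tfrac3{16}d_y(\al_\theta)\le L_y(\al)\le5\left(d_y(\al_\theta)+1\right),\quad\al\in\theta.
$$
By Lemma~\ref{le:doubling}(ii), the denominator is comparable to $V(\al_\theta)$ on $\theta$, and its $\xi$-derivatives are $O(V(\al_\theta))$. Therefore each $\xi$-derivative of $R_\al(y,y')$ is dominated on $\theta$ by
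$$
\eta_\theta(y)\,R_{\al_\theta/16}(y,y')\,\eta_\theta(y'),\qquad\eta_\theta(y)=e^{-d_y(\al_\theta)/16}.
$$
Let $\varphi_\theta$ be a fixed smooth function of $\xi$, supported in $\theta$ and equal to one on the support of $\psi_\theta$. Put $\varphi_{\theta,n}=e^{in\cdot\xi}\varphi_\theta$ for $n\in\Z^2$. A Fourier expansion in $\xi$ gives
$$
\psi_\theta(\al)R_\al(y,y')=\sum_{n\in\Z^2}c_{\theta,n}(y,y')\,\varphi_{\theta,n}(\al)\varphi_\theta(\al),
$$
where $|c_{\theta,n}(y,y')|\lesssim(1+|n|)^{-7}\eta_\theta(y)R_{\al_\theta/16}(y,y')\eta_\theta(y')$.

Let $\chi=\sum_{\theta\in\Theta}\psi_\theta$, and let $f\in L^p_\om$ and $g\in L^{p'}_\om$ be trigonometric polynomials in $x$. By H\"older's inequality and the $R$-boundedness, applied for each fixed $x$,
\begin{align*}
|\langle T_\chi P_\om f,g\rangle|
&\lesssim\sum_n(1+|n|)^{-7}\iint\sum_{\theta\in\Theta}R_{\al_\theta/16}\big(\eta_\theta|T_{\varphi_{\theta,n}}f|\big)\,\eta_\theta|T_{\varphi_\theta}g|\,dx\,d\mu\\
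&\lesssim\sum_n(1+|n|)^{-7}\Big\|\Big(\sum_\theta|\eta_\theta T_{\varphi_{\theta,n}}f|^2\Big)^{\frac12}\Big\|_p
\Big\|\Big(\sum_\theta|\eta_\theta T_{\varphi_\theta}g|^2\Big)^{\frac12}\Big\|_{p'}.
\end{align*}
Lemma~\ref{le:LP}, applied for each fixed $y$, bounds this by $\sum_n(1+|n|)^{-3}\|f\|_p\|g\|_{p'}$.

Since $\chi(\al)=1$ for large $\al_*$, the operator $P_\om$ is bounded on the functions whose frequencies lie in a suitable translate of the sector. By Lemma~\ref{le:cone}, the finitely many translates so obtained cover $S$ apart from finitely many rational lines, and Lemma~\ref{le:row} applies to these lines. The multipliers of rational half-planes separate the pieces, and (a) follows.\hfill$\Box$

\subsection{Self-improving conditions}

\noindent\emph{Proof of {\rm(b)$\Rightarrow$(c)}.}
Let $C=C_\al\subset C'=C_{\al'}$ be $N$-caps. The sets
$$
\{y\in Y:(1-\sigma)d_y(\al)+\sigma d_y(\al')<1\},\quad0\le\sigma\le1,
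$$
lie between $C$ and $C'$, and their measure depends continuously on $\sigma$. They are $N$-caps, because the left-hand side equals $d_y((1-\sigma)\al+\sigma\al')+c$ with $0\le c<1$. Thus, for $t\ge1$, either $C'\subset\HH_t(C)$ or $\mu(C'\cap\HH_t(C))\ge t\mu(C)$. It follows that $M_N(1_{\HH_t(C)})\ge t/\tau$ on $\HH_\tau(C)$ for $\tau\ge t$.

Write $\Phi(t)=\mu(\HH_t(C))$. The boundedness of $M_N$ gives a constant $K$ such that
$$
\Psi(t):=\int_t^\infty\frac{\Phi(\tau)}{\tau^{r+1}}\,d\tau\le K\frac{\Phi(t)}{t^r},\quad t\ge1.
$$
The right-hand side equals $-Kt\Psi'(t)$ almost everywhere, and $\Phi(1)=\mu(C)$. Hence $\Psi(t)\le Kt^{-1/K}\mu(C)$. Since $\Phi$ is nondecreasing, $\Phi(t)\le rt^r\Psi(t)\lesssim t^{r-1/K}\mu(C)$. Therefore $\kappa(\om)<r$.\hfill$\Box$

\medskip

\noindent\emph{Proof of {\rm(c)$\Rightarrow$(b)}.}
Fix $\kappa(\om)<\rho<s<r$. Then \eqref{halo} holds for some $N$, and hence for all larger ones. By interpolation with $L^\infty$, it suffices to prove the weak type $(s,s)$ for the caps with large $\al_*$. So let $f\ge0$, and let $B_l=C_{\al^l}$, $1\le l\le m$, be a chain of such caps, on each of which the mean of $f$ exceeds $\lambda$.

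Let $i_1=1$, and let $i_{n+1}$ be the first $j>i_n$ with $\mu(O_{i_nj})>\mu(B_{i_n})/2$. Put
$$
O_n=O_{i_ni_{n+1}},\qquad G=\sum_n1_{B_{i_n}},\qquad\sigma=\int G\,d\mu.
$$
Then $\mu(B)\le\frac32\sigma$ and $\sum_n\mu(O_n)\le2\mu(B)\le3\sigma$. Moreover, $\mu(B_l)\le3\mu(O_n)$ for $i_n\le l\le i_{n+1}$.

Take a run $J$ of $L$ consecutive values of $n$, and let $X$ be the intersection of all $B_l$ with $i_n\le l\le i_{n+1}$, $n\in J$. We claim that
\begin{equation}\label{run}
L^{\rho'}\mu(X)\lesssim\sum_{n\in J}\mu(O_n).
\end{equation}
We may assume that there is $y_0\in X$. Let $\gamma$ be the centroid of the convex hull of the exponents $\al^l$ involved. By convexity of $d_y$, we have $X\subset C_\gamma$. The centroid of a planar convex set lies in the middle third of each chord through it. Hence $\al^l=3\gamma-2\beta$ for some $\beta$ in the hull, and for $y\in C_\gamma$,
$$
d_y(\al^l)=d_{y_0}(\al^l)+\al^l\cdot(y_0-y)\le d_{y_0}(\al^l)+3d_y(\gamma)+2d_{y_0}(\beta)<6.
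$$
Thus the cap $C_{\al^l/6}$ contains both $C_\gamma$ and $B_l$, and its measure is $\lesssim\mu(B_l)$ by Lemma~\ref{le:doubling}(ii). Put $t_n=\mu(O_n)/\mu(C_\gamma)$ for $n\in J$. We have shown that $t_n\gtrsim1$ and $O_n\subset\HH_{Ct_n}(C_\gamma)$. So \eqref{halo} gives $\sum_{t_n\le t}t_n\lesssim t^\rho$. A dyadic summation yields $\#\{n\in J:t_n\le t\}\lesssim t^{\rho-1}$. Therefore $t_n\gtrsim L^{1/(\rho-1)}$ for at least half of the $n\in J$, which is enough for \eqref{run}.

Divide the indices into consecutive runs of length $L$, ignoring an incomplete last run. Since $\{l:y\in B_l\}$ is an interval, a point with $G(y)>2L$ belongs to the set $X$ of one of these runs. By \eqref{run}, $\mu(G>2L)\lesssim L^{-\rho'}\sigma$. As $s'<\rho'$, this implies $\|G\|_{s'}^{s'}\lesssim\sigma$. Finally,
$$
\lambda\sigma\le\int fG\,d\mu\lesssim\|f\|_s\,\sigma^{1/s'},
$$
and so $\mu(B)\lesssim\sigma\lesssim\lambda^{-s}\|f\|_s^s$. This completes the proof of Theorem~\ref{th:main}.\hfill$\Box$

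\section{Domains and examples}

\subsection{Pseudoconvex domains}

\noindent\emph{Proof of Theorem~\ref{th:domains}.}
We return to the original coordinates and put $s=-(y_1+y_2)$. Then $Y=\overline{\mathcal K}$ and $d\mu=ce^{-2s}\,dy$ there. The cone $\Gamma$ is the polar of the recession cone of $\mathcal K$, and $\int_{\mathcal K}e^{\eta\cdot y}\,dy<\infty$ exactly when $\eta\in\inte\Gamma$. In particular, $S=\{\al\in\Z^2:\al+\one\in\inte\Gamma\}$.

For $\eta\in\inte\Gamma$, let $\Var_\eta$ be the variance for the probability measure on $\mathcal K$ proportional to $e^{\eta\cdot y}\,dy$. Let $o(\eta)$ be the oscillation of $s$ on $C_\eta$. For $t\ge1$, convexity shows that $C_{\eta/t}$ is contained in the dilate of $C_\eta$ by the factor $t$ about a point where $d_y(\eta)=0$. Hence
\begin{equation}\label{var}
o(\eta/t)\le t\,o(\eta),\qquad\Var_\eta(\eta\cdot y)\lesssim1,\qquad\Var_\eta(s)\asymp o(\eta)^2.
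\end{equation}
For the lower bound we also use that the probability measure dominates a multiple of the normalized area of the convex set $C_\eta$. By \eqref{var}, if $o$ is bounded on one $\Gamma_N$, then it is bounded on each of them.

\emph{Step 1: $\nu(\Omega)<\infty$ if and only if the boundary rays of $\Gamma$ are rational and $o$ is bounded on $\Gamma_N$.}
This is trivial for bounded $\mathcal K$. Otherwise the two ends correspond to the two boundary rays $\R_+v$ of $\Gamma$, which are the limits of their outer normals. Each $\eta\in\Gamma_N$ can be written as $a\one+bv$, with $b\ge0$ and $a\gtrsim N$, for one of these rays. Let $\phi(s)$ be the minimum of $-v\cdot y$ over the points of $Y$ with $y_1+y_2=-s$. This function is convex and nonincreasing on a half-line. The end has an asymptote exactly when $\phi$ is bounded below, and then $\phi-\inf\phi$ is a multiple of the distance to the asymptote. Moreover, $o(\eta)$ is the length of the interval
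$$
\{g<\min g+1\},\qquad g(s)=as+b\phi(s).
$$
The existence of an asymptote, together with the required decay, is equivalent to
\begin{equation}\label{half}
|\phi'(s+L)|\le\tfrac12|\phi'(s)|\quad\text{for some $L$ and all $s$},
\end{equation}
where $\phi'$ is the right derivative. One direction is an integration. For the other, normalize $\inf\phi=0$, and note that $\phi(s+L)\le\frac12\phi(s)$ implies
$$
|\phi'(s+nL+1)|\le\phi(s+nL)\le2^{-n}\phi(s)\le2^{1-n}L|\phi'(s)|.
$$
If \eqref{half} holds, then $|g'|\ge a/2$ at distance more than $L$ from a minimizer of $g$. Hence $o(\eta)\le2L+4/a$. Conversely, let $o<L$ on $\Gamma_N$, fix a large $a$, and suppose $\phi'(s)\ne0$. For $b=a/|\phi'(s)|$ the point $s$ minimizes $g$, and so $g'(s+L)\ge1/L$. This means that $|\phi'(s+L)|\le(1-\frac1{aL})|\phi'(s)|$, and \eqref{half} follows by iteration.

\emph{Step 2: $D_p(1)<\infty$ if and only if $\nu(\Omega)(1-\frac2p)<1$.}
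A rational end with direction $-(m,n)$ contributes the inequality $\ell(\eta):=m\eta_1+n\eta_2>0$ to the description of $\inte\Gamma$. The minimum of $\ell(\al+\one)$ over $\al\in S$ equals one. Hence
\begin{equation}\label{edge}
\min_{\al\in S}\frac{\ell(t\al+2\cdot\one)}t=1-\Big(1-\frac2t\Big)(m+n),\quad t>0.
\end{equation}
Let $D_p(1)<\infty$. The boundary rays are rational by Lemma~\ref{le:cone}. For $\al\in\Gamma_{2N_0}$, Lemma~\ref{le:doubling} gives $\int d_y(\al)^2e^{-d_y(\al)}\,d\mu\lesssim V(\al/2)\lesssim V(\al)$. Thus $\Var_\eta(\al\cdot y)\lesssim1$ for $\eta=\al+2\cdot\one$. Since $2s=\al\cdot y-\eta\cdot y$, \eqref{var} yields $o(\eta)\lesssim1$, and so $\nu(\Omega)<\infty$ by Step~1. Also $z^\al\in L^p(\Omega)$ for all $\al\in S$, so \eqref{edge} is positive for $t=p$.

Conversely, let $\nu(\Omega)(1-\frac2p)<1$. By \eqref{edge}, the points $\eta=t\al+2\cdot\one$, with $\al\in S$ and $p'\le t\le p$, lie in a fixed $\Gamma_N$. By Step~1 and \eqref{var}, the function $\Lambda(t)=\log\|z^\al\|^t_{L^t(\Omega)}$ satisfies
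$$
\Lambda''(t)=t^{-2}\Var_\eta(\eta\cdot y+2s)\lesssim1,\quad p'\le t\le p.
$$
Therefore $\Lambda(p)/p+\Lambda(p')/p'-\Lambda(2)\lesssim1$, that is, $D_p(1)<\infty$.

\emph{Step 3: if $\nu(\Omega)<\infty$, then $\kappa(1)=1$.}
By Step~1, the density of $\mu$ is comparable to a constant on each halo. So it suffices to bound the area of the union of the caps $C'\supset C$ with $|C'|\le t|C|$. This problem is affinely invariant, and we may assume that $C$ lies between the discs of radii $1$ and $2$ about the origin. Let $y\in C'$, $|y|\ge2$, and let $\delta$ be the distance from $y$ to $\partial\mathcal K$. The convex set $C'$ contains the unit disc and half of the disc of radius $\delta$ about $y$. Hence $|y|\lesssim t$ and $\delta|y|\lesssim t$. By convexity, the points of $\mathcal K$ with $|y|\asymp2^j$ and $\delta\lesssim2^{-j}t$ cover an area $\lesssim t$. So the union has area $\lesssim t\log(2t)$, and $\kappa(1)=1$.

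The theorem follows from Steps~2 and~3 and Theorem~\ref{th:main}.\hfill$\Box$

\subsection{The bidisc and the ball}

\noindent\emph{Proof of Theorem~\ref{th:bidisc}.}
Let first $\rho<\infty$. For $n\in\N$, let $\mathcal T_n$ be a planar rooted tree with generations $l=0,\dots,n$, such that generation $l$ has $2^{\lfloor(\rho-1)l\rfloor}$ vertices, all with the same number of children. Give each vertex $v$ of generation $l$ the mass $m_v=2^l\e_n$. The numbers $\e_n$ are defined by $\e_0=1$ and $\e_{n-1}=\e_n+\sum_{v\in\mathcal T_n}m_v$. Thus $\e_n$ is both the mass of the root of $\mathcal T_n$ and the total mass of all later trees.

List the vertices of $\mathcal T_1,\mathcal T_2,\dots$ twice, one tree after another. Each tree is traversed depth first, with every vertex listed after its descendants. Let $j(v)$ be the position of $v$ when children are visited from left to right, and $k(v)$ its position when they are visited from right to left. Then $j(v')\ge j(v)$ and $k(v')\ge k(v)$ if and only if $v'$ is $v$, an ancestor of $v$, or a vertex of a later tree. Spread the mass $m_v$ uniformly over the box
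$$
2^{-j(v)-1}<-y_1<2^{-j(v)},\qquad2^{-k(v)-1}<-y_2<2^{-k(v)}.
$$
This defines $\mu$, and hence a weight $\om$ on the bidisc, with $h=0$ on $\Gamma$.

Let $Q(j,k)$ be the union of the boxes with $j(v)\ge j$ and $k(v)\ge k$. Increasing $j$ or $k$ by one removes at most one vertex. Its parent remains or, if it is a root, all later trees remain. So the measure drops by a factor of at most three. If $2^j\le\al_1<2^{j+1}$ and $2^k\le\al_2<2^{k+1}$, then $Q(j+2,k+2)\subset C_\al\subset Q(j,k)$ up to null sets; the same holds with $j$ or $k$ equal to $-\infty$ on the axes. It follows that $\mu(C_\al)\lesssim\mu(C_{2\al})$, and hence $V(\al)\asymp V(2\al)$, on all of $\Gamma$. Thus $D_p(\om)<\infty$ for every $p$. It also follows that $\kappa(\om)$ may be computed with the quadrants $Q(j,k)$ in place of the caps.

The quadrant $Q(j(v),k(v))$ has measure $2m_v$. So for $t=2^n$ the halo of the quadrant of the root of $\mathcal T_n$ contains all of $\mathcal T_n$, whose mass is $\asymp t^\rho\e_n$. Hence $\kappa(\om)\ge\rho$.

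For the converse, take $Q=Q(j,k)$, with $j$ and $k$ as large as possible, and put $\tau=t\mu(Q)$. The quadrants containing $Q$ are $Q(j',k')$ with $j'\le j$ and $k'\le k$. The vertices of the halo with $j(v)\ge j$ are covered by nested quadrants $Q(j,k')$ of measure at most $\tau$, so their mass is at most $\tau$. The same holds for those with $k(v)\ge k$.

Let $\mathcal T_n$ be the first tree which contains one of the remaining vertices of the halo. The later trees have total mass $\e_n\le\tau$. For each remaining vertex $v\in\mathcal T_n$, the part of $\mathcal T_n$ in $Q$ consists of ancestors of $v$. Let $u$ be the vertex of highest generation in this part, or the root if the part is empty. Then $\mu(Q)\le2m_u$. Every remaining vertex in $\mathcal T_n$ lies in the subtree of $u$ and has mass at most $\tau$. Their total mass is therefore
$$
\lesssim\sum_{l\ge0:\ 2^lm_u\le\tau}2^{\rho l}m_u\lesssim\tau^\rho m_u^{1-\rho}\lesssim t^\rho\mu(Q).
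$$
So $\kappa(\om)=\rho$, and Theorem~\ref{th:main} applies.

For $\rho=\infty$, let $\mathcal T_n$ consist of a root with $n$ children. Then $D_p(\om)<\infty$ as before, but the halos of the roots at $t=2$ have unbounded relative measure. Hence $\kappa(\om)=\infty$.\hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary~\ref{co:ball}.}
It suffices to show that $D_p(\om)<\infty$, $p>2$, implies $\kappa(\om)=1$. Here $H(u)=\frac12(u\log u-(1+u)\log(1+u))$, and $H''(u)=1/(2u(1+u))$. Take $N$ large. Among the caps which form $\HH_t(C)$, choose $C_\beta$ with $\beta_*$ at most twice the infimum. By symmetry we may write $\beta=b(1,v)$ with $v\ge1$. Let $C_\al$, $\al=a(1,u)$, be any other of these caps, so that $a\ge b/2$.

Since the two caps meet, the defect of $H$ between $u$ and $v$ is at most $2/b$. Hence $|u-v|\lesssim v/\sqrt b$, and the defect of $H$ between $v$ and $2u-v$ is $\lesssim1/b$. As in \eqref{chord}, this gives $d_y(1,v)\le2d_y(1,u)+C/b$ for all $y\in Y$. Thus $d_y(\beta)\lesssim1$ on $C_\al$, and hence on the whole halo. By Lemma~\ref{le:doubling}(ii), $\mu(\HH_t(C))\lesssim V(\beta)\lesssim\mu(C_\beta)\le t\mu(C)$.\hfill$\Box$

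\end{document}
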